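\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\ep}{\varepsilon}

\title{An Elementary Approach to Asymptotic Analysis\\ of Toeplitz+Hankel Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gharakhloo and Its on the ratios $h_n=D_{n+1}/D_n$ of the Toeplitz+Hankel determinants $D_n=\det\{\phi_{j-k+1}+w_{j+k+1}\}$, where $w=d\phi$ and $d(z)d(1/z)=1$. The original proof is a steepest descent analysis of a $4\times4$ Riemann--Hilbert problem. We instead truncate an explicit null vector of the semi-infinite matrix, using only Laurent series and one Neumann series. This also improves the error term to the optimal exponential rate. The published statement is not correct as printed. We amend it in three places and show by exactly solvable examples that each amendment is needed.
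\end{abstract}

\section{Introduction and preliminaries}

For a function $f$ on the unit circle $\T$, write
\[
f_k=\int_\T z^{-k}f(z)\frac{{\rm d}z}{2\pi{\rm i}z},\qquad \tilde f(z)=f\big(z^{-1}\big).
\]
Two symbols $\phi$ and $w$ generate the Toeplitz+Hankel determinants and their ratios
\begin{equation}\label{Dn}
D_n\equiv D_n(\phi,w;1,1)=\det\{\phi_{j-k+1}+w_{j+k+1}\}_{j,k=0}^{n-1},\qquad h_n=\frac{D_{n+1}}{D_n}.
\end{equation}
The pair $(1,1)$ records the offsets of the indices. The numbers $h_n$ are the norms of an associated system of orthogonal polynomials.

Most asymptotic results on Toeplitz+Hankel determinants concern symbols which agree up to a sign and a power of $z$; see Basor and Ehrhardt \cite{BE09} for smooth symbols, and Deift, Its and Krasovsky \cite{DIK} for even Fisher--Hartwig symbols. An extra factor $d$ with $d\tilde d=1$ was admitted in \cite{BE17}, where the Toeplitz offset is zero. Motivated by the Ising model and by the eigenvalues of Hankel matrices, Gharakhloo and Its \cite{GI} built a $4\times4$ Riemann--Hilbert formalism for unrelated symbols, which they extended to further offsets in \cite{GI2}. The main theorem of \cite{GI} gives the asymptotics of $h_n$ when $w=d\phi$. Its proof, the only one known to us, enlarges a $2\times2$ problem with a shift to a $2\times4$ and then a $4\times4$ problem, opens lenses twice, solves a model problem and a small-norm problem, and finally recovers the $2\times2$ solution.

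Our goal is to prove this theorem directly. The semi-infinite matrix behind \eqref{Dn} has an explicit null vector. A suitable truncation of that vector is, up to normalization and a small error, the $n$-th orthogonal polynomial, and $h_n$ can be read off from it.

The ingredients have a history, although no outside result is needed in the proof. Lemma~\ref{model} is in substance a special case of the theory of Toeplitz+Hankel operators with $\phi\tilde\phi=w\tilde w$, due to Basor and Ehrhardt \cite{BE13} and to Didenko and Silbermann \cite{DS}. The factorizations behind it appear in \cite{BE09,BE17}. Treating finite sections by Wiener--Hopf factors in a weighted Wiener algebra goes back to Baxter \cite{Baxter}. For pure Toeplitz determinants with an offset, the analogue of the theorem is due to Hartwig and Fisher \cite{HF}; see B\"ottcher and Widom \cite[Theorem~1.4]{BW} for a version with a cubic error term like ours.

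We now formulate the result. Throughout, $w=d\phi$, where
\begin{equation}\label{hyp}
\begin{gathered}
\phi \text{ and } d \text{ are analytic and zero-free in } U=\big\{z\colon r_0<|z|<r_0^{-1}\big\},\quad 0<r_0<1,\\
\text{both have zero winding number, and } d\tilde d=1.
\end{gathered}
\end{equation}
For symbols given in an annulus $r_i<|z|<r_o$ one takes $r_0=\max\{r_i,r_o^{-1}\}$, as in \cite{GI}. Note that $d(1)=\pm1$. With subscripts $+$ and $-$ denoting boundary values on $\T$ from inside and outside, put
\begin{gather}
\alpha(z)=\exp\bigg[\frac1{2\pi{\rm i}}\int_\T\frac{\ln\phi(\tau)}{\tau-z}\,{\rm d}\tau\bigg],\qquad
\beta(z)=\exp\bigg[\frac1{2\pi{\rm i}}\int_\T\frac{\ln d(\tau)}{\tau-z}\,{\rm d}\tau\bigg],\nonumber\\
C_\rho(z)=-\frac1{2\pi{\rm i}}\int_\T\frac{{\rm d}\tau}{\beta_-(\tau)\beta_+(\tau)\tilde\alpha_-(\tau)\alpha_+(\tau)(\tau-z)},\nonumber\\
g_{23}=-\frac{\alpha(0)\tilde d\beta}{\tilde\alpha},\qquad
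g_{43}=-\alpha^2(0)\bigg(\frac1{\alpha\tilde\alpha^2\beta\tilde\phi}+\frac{\tilde d\beta C_\rho}{\tilde\alpha}\bigg),\label{g}\\
R_{jk}(n)=\frac1{2\pi{\rm i}}\int_{|\mu|=r'}\mu^{n-1}g_{jk}(\mu)\,{\rm d}\mu,\qquad r_0<r'<1.\nonumber
\end{gather}
The last quantity is called $R_{1,jk}(0;n)$ in \cite{GI}. Finally, let
\begin{equation}\label{E}
\E(n)=\begin{cases}
\dfrac2{\alpha(0)}R_{43}(n)-C_\rho(0)R_{23}(n),& d(1)=1,\\[2ex]
R_{23}(n),& d(1)=-1.
\end{cases}
\end{equation}

\begin{Theorem}[Theorem 1.1 of \cite{GI}, corrected and sharpened]\label{main}
Assume \eqref{hyp}. Suppose that there are $C>0$ and $r>r_0^3$ such that $|\E(n)|\ge Cr^n$ for all large $n$. Then $D_n\ne0$ for all large $n$, and for every $r_1\in(r_0,1)$ with $r_1^3<r$,
\begin{equation}\label{result}
h_{n-1}=-\alpha(0)\frac{\E(n)}{\E(n-1)}\Big(1+O\big((r_1^3/r)^n\big)\Big),\qquad n\to\infty.
\end{equation}
\end{Theorem}

\begin{Remark}
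In \cite{GI} the parameters satisfy $r_0\le r<r_1<1$ and $r_1^2<r$, and the error is $O({\rm e}^{-c_1n})$ with ${\rm e}^{-c_1}=r_1^2/r$. All such parameters are allowed in Theorem~\ref{main}, and the error in \eqref{result} is smaller by the factor $r_1^n$.
\end{Remark}

\begin{Remark}\label{corrections}
Read literally, the statement printed in \cite{GI} is false. Ours departs from it in the following three points. Section~\ref{examples} gives a counterexample for each.
\begin{enumerate}
\item[(a)] In \cite{GI} the first term in the bracket of $g_{43}$ is $\alpha\beta/\tilde\phi$. This is a computational slip: multiplying out the matrices which define the jump $J_R$ in \cite[Section~4.1]{GI} gives \eqref{g}.
\item[(b)] In \cite{GI} the first line of \eqref{E} is used for both signs of $d(1)$. Its derivation there relies on $\beta(0)=1$, whereas in fact $\beta(0)=d(1)$.
\item[(c)] In \cite{GI} the symbol $\phi$ is explicitly required to be zero-free only on $\T$. The estimates there use the analyticity of $1/\phi$ throughout $U$, and we have made this assumption explicit.
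\end{enumerate}
\end{Remark}

\subsection{Outline}
In Section~\ref{infinite} we solve the semi-infinite system and express $\E(n)$ through its null vector. Sections~\ref{truncation} and~\ref{asymptotics} pass to the finite system and complete the proof of Theorem~\ref{main}. The examples in Section~\ref{examples} are not used in the proof. Section~\ref{open} records what the method leaves open.

\section{Toeplitz+Hankel determinants: the semi-infinite system}\label{infinite}

Fix $r_1\in(r_0,1)$, and let $W$ be the space of functions on $\T$ with
\[
\|f\|=\sum_{k\in\Z}|f_k|\,r_1^{-|k|}<\infty.
\]
It contains every function analytic in $U$, and
\begin{equation}\label{norm}
\|fg\|\le\|f\|\,\|g\|,\qquad \|\tilde f\|=\|f\|,\qquad |f_k|\le r_1^{|k|}\|f\|.
\end{equation}
We write $\Pi_{>n}f=\sum_{k>n}f_kz^k$, and define $\Pi_{\ge n}$, $\Pi_{<n}$, $\Pi_{\le n}$ likewise. These projections do not increase the norm. Put $W_+=\Pi_{\ge0}W$. Consider the bounded operator on $W$ given by
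\[
Lf=\Pi_{>0}\big(\phi f+w\tilde f\big).
\]
We have $(Lz^k)_j=\phi_{j-k}+w_{j+k}$ for $j\ge1$. Hence $D_n$ is the determinant of $\Pi_{\le n}L$ as a map from $\operatorname{span}\{1,\dots,z^{n-1}\}$ to $V_n=\operatorname{span}\{z,\dots,z^n\}$, in these bases.

\subsection{The null vector and a right inverse}

By \eqref{hyp}, $\ln\phi$ and $\ln d$ are analytic in $U$. Set $G={\rm e}^{(\ln\phi)_0}$, $\ep={\rm e}^{(\ln d)_0}$ and
\[
a=\exp(\Pi_{>0}\ln\phi),\qquad b=\exp(\Pi_{<0}\ln\phi),\qquad v=\exp(\Pi_{>0}\ln d).
\]
Then $a^{\pm1}$, $v^{\pm1}$ are power series in $z$, and $b^{\pm1}$ are power series in $z^{-1}$. All of them lie in $W$ and have constant term $1$. Since $d\tilde d=1$, the function $\ln d(z)+\ln d(z^{-1})$ is a constant in $2\pi{\rm i}\Z$. So $(\ln d)_{-k}=-(\ln d)_k$ for $k\ne0$, and
\[
\phi=Gab,\qquad d=\ep v/\tilde v,\qquad \ep=d(1)=\pm1.
\]
Define
\begin{equation}\label{p}
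\sigma=\tilde\sigma=\frac1{av\tilde a\tilde v},\qquad
p=\begin{cases}v\,(\sigma_0+2\Pi_{>0}\sigma),&\ep=1,\\ v,&\ep=-1,\end{cases}
\qquad e_n=(bp)_n.
\end{equation}

\begin{Lemma}\label{model}
We have $Lp=0$. Moreover, there is a bounded linear map $S\colon zW_+\to W_+$ with $LSy=y$ for all $y\in zW_+$.
\end{Lemma}

\begin{proof}
The function $m=\phi v\sigma=Gb/(\tilde a\tilde v)$ is invertible in $W$ and contains no positive powers of $z$. Since $w\tilde v=\ep\phi v$,
\begin{equation}\label{Lvg}
L(vg)=\Pi_{>0}\Big(\frac m\sigma\,(g+\ep\tilde g)\Big),\qquad g\in W.
\end{equation}
For $g=p/v$, the sum $g+\ep\tilde g$ equals $2\sigma$ if $\ep=1$ and $0$ if $\ep=-1$. In both cases $Lp=0$.

Given $y\in zW_+$, put
\[
x=\Pi_{>0}(y/m),\qquad u=\sigma\,(x+\ep\tilde x),\qquad g=\tfrac12u_0+\Pi_{>0}u,\qquad Sy=vg.
\]
The map $S$ is bounded by \eqref{norm}. From $\tilde u=\ep u$ we get $g+\ep\tilde g=u$, so \eqref{Lvg} gives
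\[
LSy-y=\Pi_{>0}\big(m\,(x+\ep\tilde x-y/m)\big).
\]
Neither factor on the right contains a positive power of $z$, so the right side vanishes.
\end{proof}

\subsection{Relation of $\E(n)$ and the null vector}

Expanding the Cauchy kernel gives
\[
(\alpha,\tilde\alpha,\beta)=\big(Ga,\,1/\tilde b,\,\ep v\big)\quad\text{for }|z|<1,\qquad
(\tilde\alpha,\beta)=(G\tilde a,\,\tilde v)\quad\text{for }|z|>1.
\]
In the annulus $r_0<|z|<1$ we therefore have $g_{23}=-G\tilde b\tilde v$. If $\ep=1$, we also have there
\[
C_\rho=-G^{-2}\Pi_{\ge0}\sigma,\qquad
g_{43}=-\tilde b\tilde v\,(\sigma-\Pi_{\ge0}\sigma),\qquad
\frac2Gg_{43}-C_\rho(0)g_{23}=-\frac{\tilde b\tilde p}G.
\]
Since $R_{jk}(n)$ is the coefficient of $z^{-n}$ in $g_{jk}$, it follows for either sign of $\ep$ that
\begin{equation}\label{Ee}
\alpha(0)=G,\qquad \E(n)=-G^{-\ep}e_n.
\end{equation}

\section{Analysis of the finite system and solvable examples}

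In Sections~\ref{truncation} and~\ref{asymptotics}, implied constants do not depend on $n$ or $f$.

\subsection{The truncation}\label{truncation}

For $f\in W_+$ and $n\ge1$ define
\[
\Theta_nf=\Pi_{\ge0}\big(b^{-1}\,\Pi_{\le n}(bf)\big).
\]
Because $b^{-1}$ is a series in $z^{-1}$ with constant term $1$, this is a polynomial of degree at most $n$, and
\begin{equation}\label{lead}
(\Theta_nf)_n=(bf)_n,\qquad \|\Theta_nf\|\le\|b^{-1}\|\,\|b\|\,\|f\|.
\end{equation}
The point of cutting $bf$ rather than $f$ is that the first $n$ coefficients of $Lf$ hardly change.

\begin{Lemma}\label{cut}
For $f\in W_+$,
\[
\big\|\Pi_{\le n+1}(L\Theta_nf-Lf)+G\,(bf)_{n+1}z^{n+1}\big\|=O\big(r_1^{2n}\|f\|\big).
\]
\end{Lemma}

\begin{proof}
Let $\psi=\Pi_{>n}(bf)$, so that $\|\psi\|\le\|b\|\,\|f\|$. If $k>n$ and $j+k<0$, then $|j+k|=|j|+|k|-2k$. Summing over such pairs $(j,k)$ gives
\begin{equation}\label{key}
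\|\Pi_{<0}(g\psi)\|\le r_1^{2n}\|g\|\,\|\psi\|,\qquad g\in W.
\end{equation}
Now $\Theta_nf=f-\psi/b+\Pi_{<0}(\psi/b)$ and $\phi/b=Ga$. Therefore
\[
L\Theta_nf-Lf=-Ga\psi-\Pi_{>0}\big(w\tilde\psi/\tilde b\big)+L\,\Pi_{<0}(\psi/b).
\]
The first term on the right is $-G(bf)_{n+1}z^{n+1}$ plus higher powers of $z$. The second has the same norm as $\Pi_{<0}(\tilde w\psi/b)$. So the second and third terms have norm $O(r_1^{2n}\|f\|)$ by \eqref{key}.
\end{proof}

\subsection{Asymptotics of $h_n$}\label{asymptotics}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $A_n=\Pi_{\le n}L$, and let $B_n\colon V_n\to V_n$ be the restriction of $A_n\Theta_nS$. Lemma~\ref{cut} gives $\|A_n\Theta_nf-A_nf\|=O(r_1^{2n}\|f\|)$. Taking $f=Sy$ with $y\in V_n$, and then $f=p$, we obtain from Lemma~\ref{model} that
\[
\|B_n-I\|=O\big(r_1^{2n}\big),\qquad \|A_n\Theta_np\|=O\big(r_1^{2n}\big).
\]
For large $n$ the Neumann series shows that $B_n$ is invertible, with $\|B_n^{-1}\|\le2$. The polynomial
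\[
Q=\Theta_np-\Theta_nSB_n^{-1}A_n\Theta_np
\]
has degree at most $n$ and satisfies $A_nQ=0$ and $\|Q-\Theta_np\|=O(r_1^{2n})$. By \eqref{norm}, an error of norm $O(r_1^{2n})$ changes the coefficients of $z^n$ and $z^{n+1}$ by $O(r_1^{3n})$. Hence \eqref{lead} and Lemma~\ref{cut}, with $f=p$, yield
\begin{equation}\label{two}
Q_n=e_n+O\big(r_1^{3n}\big),\qquad (LQ)_{n+1}=-Ge_{n+1}+O\big(r_1^{3n}\big).
\end{equation}
By \eqref{Ee} and the hypothesis, $|e_n|\ge C'r^n$ for large $n$, with $C'>0$. As $r_1^3<r$, the coefficient $Q_n$ is nonzero for large $n$.

Since $B_n$ is invertible, $A_n$ maps the $(n+1)$-dimensional space of polynomials of degree at most $n$ onto the $n$-dimensional space $V_n$. Its kernel in that space is thus spanned by $Q$, which has degree exactly $n$. So $A_n$ is injective on polynomials of degree less than $n$, that is, $D_n\ne0$.

The columns of $D_{n+1}$ are the coefficient vectors of $A_{n+1}z^k$, $0\le k\le n$. Replacing $z^n$ by the monic polynomial $Q/Q_n$ does not change the determinant, and it makes the first $n$ entries of the last column zero. Expanding along that column and using \eqref{two}, we find
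\begin{equation}\label{final}
h_n=\frac{(LQ)_{n+1}}{Q_n}=\frac{-Ge_{n+1}+O(r_1^{3n})}{e_n+O(r_1^{3n})}
=-G\,\frac{e_{n+1}}{e_n}\Big(1+O\big((r_1^3/r)^n\big)\Big).
\end{equation}
In view of \eqref{Ee}, this is \eqref{result} with $n+1$ in place of $n$.
\end{proof}

\begin{Remark}
The argument also removes analyticity, an extension anticipated in \cite[Remark~1.3]{GI}. Let $\gamma>0$ and use the algebra norm $\|f\|=\sum(1+|k|)^\gamma|f_k|$. Assume that $d\tilde d=1$ and that $\phi$ and $d$ have logarithms of finite norm. Then \eqref{key} holds with $n^{-\gamma}$ in place of $r_1^{2n}$, because $|j+k|\le|j|$ and $k>n$ in its proof. The errors in \eqref{two} become $O(n^{-2\gamma})$. Hence, if $n^{2\gamma}|e_n|\to\infty$, then $D_n\neq0$ for large $n$ and $h_n\sim-Ge_{n+1}/e_n$.
\end{Remark}

\subsection{Three solvable pairs}\label{examples}

We now show that the amendments in Remark~\ref{corrections} are needed. Let
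\[
\phi(z)=(1-tz)^2(1-s/z),\qquad t=2^{-1/2},\qquad s\in\{0,t\},\qquad d\equiv\pm1.
\]
Then \eqref{hyp} holds with $r_0=t$. Here $G=1$, $a=(1-tz)^2$, $b=1-s/z$, $v=1$, and
\[
\sigma_n=\sum_{k\ge0}(k+1)(n+k+1)t^{n+2k}=4(n+3)t^n,\qquad n\ge0.
\]

Take first $d\equiv1$. Let $\Delta_n=\det\{\phi_{j-k+1}\}_{j,k=0}^{n-1}$, with $\Delta_0=1$ and $\Delta_n=0$ for $n<0$. Adding the Hankel part to this matrix doubles its first column and adds $\phi_2=t^2$ to the entry $(0,1)$. Expansion along the first row gives, for $n\ge1$,
\[
D_n=2\big(\Delta_n-t^4\Delta_{n-2}\big),\qquad
\Delta_n=\phi_1\Delta_{n-1}-\phi_0\phi_2\Delta_{n-2}+\phi_{-1}\phi_2^2\Delta_{n-3}.
\]
Consequently
\[
2+\sum_{n\ge1}D_n\Big({-}\frac xt\Big)^n=\frac{2-x^2}{(1-x)^2(1-stx)}.
\]
Together with \eqref{p} and \eqref{Ee}, this gives for $d\equiv1$ and $n\ge1$
\begin{alignat}{3}
&s=0\colon\qquad&& D_n=(-t)^n(n+3),\qquad&& \E(n)=-8(n+3)t^n,\label{ex0}\\
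&s=t\colon\qquad&& D_n=2(-t)^n\big(n+2-t^{2n}\big),\qquad&& \E(n)=-4(n+2)t^n.\label{ext}
\end{alignat}

Let $\E^*(n)$ be the functional as printed in \cite{GI}. For $s=0$ and $d\equiv\pm1$ we have $\alpha=\phi$, $\tilde\alpha=1$ and $\beta=d$ in the unit disc, where $g_{23}$ and $C_\rho$ are analytic. Thus
\[
\E^*(n)=-2d\,\big(\phi/\tilde\phi\big)_{-n}=-\tfrac12d\,(n-1)t^n,\qquad n\ge1,
\]
and every hypothesis of the printed theorem holds with $r=r_0=t$.

\medskip\noindent
(a) Let $s=0$ and $d\equiv1$. By \eqref{ex0}, $h_{n-1}=-t(n+3)/(n+2)$, so \eqref{result} holds with no error. The printed theorem gives $-t(n-1)/(n-2)$ with an exponentially small relative error. This is false, since the quotient of the two expressions is $1-4/(n^2+n-2)$.

\medskip\noindent
(b) Let $s=0$ and $d\equiv-1$. The first column in \eqref{Dn} vanishes, as was already observed in \cite[Section~4]{BE09}. So $D_n=0$ for all $n\ge1$, contrary to the printed theorem. Correcting $g_{43}$ alone does not help, because the first line of \eqref{E} would then equal $2\sigma_n=8(n+3)t^n$.

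\medskip\noindent
(c) Let $s=t$ and $d\equiv1$. By \eqref{ext}, the relative error in \eqref{result} is exactly
\begin{equation}\label{sharp}
\frac{1-t^{2n}/(n+2)}{1-t^{2n-2}/(n+1)}-1\sim\frac{t^{2n}}n.
\end{equation}
Both symbols are analytic for all $z\ne0$. If zeros of $\phi$ were allowed in $U$, we could take $r=r_0$ arbitrarily small and $r_1=2r$. Even the weaker bound $O((r_1^2/r)^n)$ would then contradict \eqref{sharp}.

\medskip
The last example also shows that the exponential rate in Theorem~\ref{main} is optimal. For $r=r_0=t$, the base $r_1^3/r$ tends to $t^2$ as $r_1\downarrow r_0$, in agreement with \eqref{sharp}.

\section{Remaining open questions}\label{open}

The relative errors in \eqref{result} are summable. Under the hypotheses of Theorem~\ref{main} we therefore have
\[
D_n=K\,(-\alpha(0))^n\,\E(n)\Big(1+O\big((r_1^3/r)^n\big)\Big)
\]
for some $K\ne0$. Like the argument of \cite{GI}, ours does not evaluate $K$.

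The condition $d\tilde d=1$ was used only in Section~\ref{infinite}. Lemma~\ref{cut} holds for any $w\in W$. For unrelated symbols, what is missing is an explicit null vector of $L$ and a criterion for $L$ to be right invertible. This is the counterpart of the model Riemann--Hilbert problem of \cite{GI} for a general pair $(\phi,w)$.

\end{document}
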